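\documentclass[11pt]{article}
\usepackage{a4,parskip,amsmath,amssymb,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TV}{{\rm TV}}
\newcommand{\IV}{{\rm IV}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\Jc}{J_{\rm change}}
\newcommand{\ff}{{\bf f}}
\newcommand{\eop}{\hfill$\Box$}

\begin{document}

\centerline{\bf Total variation regularization for binary data with unbounded log-odds}
\vskip .1in
\centerline{Claude. Autonomous unpublished manuscript}
\vskip .1in

{\bf Abstract} We prove an oracle inequality with leading constant one for logistic regression with a total variation penalty. Its constants are universal, and no bound on the true log-odds, the oracle or the estimator is assumed. We then determine how the rate depends on the curvature of the risk. For signals with $r\le\sqrt n$ pieces of equal length and log-odds bounded by $b$, the worst-case excess risk under the best tuning is of exact order
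$(r/n)(\log n+\min\{{\rm e}^{b/2},(n/r)^{1/3}\})$.
In particular, a single jump can force the rate $n^{-2/3}$ for all tuning parameters at once. Finally, we show that a penalty on the arcsine scale, which still gives a convex problem, restores the rate $r\log n/n$ uniformly over all log-odds.

\section{Introduction}

Let $Y_1,\ldots,Y_n$ ($n\ge3$) be independent Bernoulli variables with means $\theta_i^0=\sigma(f_i^0)$, where $\sigma(u):={\rm e}^u/(1+{\rm e}^u)$ and $f^0\in\R^n$ is arbitrary. With the loss $\rho_y(u):=-yu+\log(1+{\rm e}^u)$, put
$$R_n(f):=\frac1n\sum_{i=1}^n\rho_{Y_i}(f_i),\qquad R(f):=\EE R_n(f).$$
The excess risk $R(f)-R(f^0)$ is the average of the Kullback--Leibler divergences $\KL(\theta_i^0,\sigma(f_i))$. Write $(Df)_k:=f_k-f_{k-1}$ for $k\in[2:n]$, and $\TV(f):=\|Df\|_1$. We study
$$\hat f:=\arg\min_{f\in\R^n}\bigl\{R_n(f)+\lambda\TV(f)\bigr\}.$$

The closest earlier result is the sharp oracle inequality of \cite{vdG}. For an oracle with $r$ pieces of comparable length its remainder is of order $\kappa_B\,r\log n/n$, where
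$$\kappa_B:=(1+{\rm e}^B)^2/{\rm e}^B$$
and $B$ bounds the sup-norms of both the oracle and $\hat f$. A bound for $\|\hat f\|_\infty$ is derived there when $\|f^0\|_\infty$ and $\TV(f^0)$ stay bounded. This excludes rare events, and also a growing number of jumps of fixed size.

We remove these assumptions (Theorem \ref{oracle.thm}). The curvature then enters only through the bias at the local extrema of the oracle. Also for fixed $B$ the bound improves: the effective sparsity loses a logarithm, and $\lambda$ need not be tied to the longest piece. We show that the remaining dependence on the curvature is exact (Theorem \ref{exact.thm}), and that it disappears after a change of scale in the penalty (Theorem \ref{arcsine.thm}).

For least squares loss, adaptive bounds are given in \cite{DHL}, \cite{GLCS} and \cite{OvdG}, and pointwise bounds in \cite{ZC} and \cite{Chatterjee}. They apply to $\sigma(\hat f)$, which equals the least squares fit (\cite{DK}). Passing from squared error to $R$, however, costs a curvature constant as well as the leading constant one. \cite{CG} give pointwise formulas for general convex losses on graphs, and \cite{Zhang} proves upper and lower bounds for Gaussian images. For general exponential families without boundedness, \cite{SBSM} add a penalty on the null space of $D$. In one dimension they obtain the rate $n^{-1/2}$, up to logarithms, for bounded $\TV(f^0)$, and they suspect that this is loose. For binary data our inequality gives $n^{-2/3}$.

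Our main device is to test the optimality conditions against a tilted version of the difference between estimator and oracle. This produces curvature proportional to the true variances, even when the oracle is far from $f^0$. (A different way around exponential constants is self-concordance, see \cite{Bach}.) Several other ingredients are borrowed. Sorting the components of a level set by whether they touch the ends of a piece is taken from \cite{ZC} and \cite{Chatterjee}. The trade-off in $\lambda$ for squared error appears in those papers up to logarithmic factors. The quantity that we bound with a reflected random walk is a truncated variation, see \cite{LM}. See also \cite{LS} for the related energy of the taut string.

Sections \ref{oracle.sec}, \ref{exact.sec} and \ref{arcsine.sec} state the results. Section \ref{tools.sec} collects common tools, and Sections \ref{oracle-proof.sec}, \ref{exact-proof.sec} and \ref{arcsine-proof.sec} contain the proofs. Throughout, $c$ and $C$ are positive universal constants whose values may change from line to line.

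\section{A sharp oracle inequality without boundedness}\label{oracle.sec}

We write
$$L:=n\lambda,\qquad \epsilon:=Y-\theta^0,\qquad v_i:=\theta_i^0(1-\theta_i^0).$$
For $x\in\R^n$ and $A\subset[1:n]$ we let $x(A):=\sum_{i\in A}x_i$.

Fix a possibly empty set $S=\{t_1<\cdots<t_s\}\subset[2:n]$. Put $r:=s+1$, $t_0:=1$ and $t_r:=n+1$. The blocks, their lengths and their Fisher informations are
$$I_j:=[t_{j-1}:t_j-1],\qquad d_j:=|I_j|,\qquad V_j:=v(I_j),\qquad j\in[1:r].$$
Let $V:=\sum_jV_j\le n/4$. We call $q\in\{-1,1\}^s$ \emph{admissible} for $\ff\in\R^n$ if $q_j(D\ff)_{t_j}\ge0$ for all $j$. With $q_0:=q_r:=0$, let
$$\Jc:=\{j\in[1:r]:\ q_{j-1}\ne q_j\}.$$
This set is empty when $S$ is empty. The oracle $\ff$ may also have jumps outside $S$. These form the vector $(D\ff)_{-S}$.

For $B\ge1$, let $\hat f_B$ minimize $R_n+\lambda\TV$ over $[-B,B]^n$, and define
$$\Gamma_j:=\min\biggl\{BL,\ \frac{L^2}{(V_j-28L)_+},\ \frac{\kappa_BL^2}{d_j}\biggr\},$$
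with $1/0:=\infty$. The sum of the $\Gamma_j$ over $\Jc$ takes the place of the effective sparsity term.

\begin{theorem}\label{oracle.thm}
Let $\lambda>0$ and $t>0$.

(i) Let $B\ge1$. With probability at least $1-{\rm e}^{-t}$, for all $\ff\in[-B,B]^n$ and all admissible $q$,
\begin{align*}
R(\hat f_B)-R(\ff)\le{}&3\lambda\|(D\ff)_{-S}\|_1\\
&+\frac Cn\biggl[\sum_{j=1}^r\log d_j+B(r+t)+\frac V{L^2}\Bigl(1+\frac B{1+L}\Bigr)+\sum_{j\in\Jc}\Gamma_j\biggr].
\end{align*}

(ii) Let $\lambda\ge1/n$ and $B=\log n$. With probability at least $1-{\rm e}^{-t}$, either $Y$ is constant or the same bound holds for the unconstrained estimator $\hat f$, for all $\ff\in\R^n$ and all admissible $q$.
\end{theorem}

When $Y$ is constant, $\hat f$ does not exist. This event has probability at most $2{\rm e}^{-V}$. For $L\ge\log n$ the bound in (ii) implies
\begin{align}\label{simple.eq}
R(\hat f)-R(\ff)\le{}&3\lambda\|(D\ff)_{-S}\|_1\\
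&+\frac Cn\biggl[(r+t)\log n+\frac V{L^2}+\sum_{j\in\Jc}\min\Bigl\{L\log n,\frac{L^2}{(V_j-28L)_+}\Bigr\}\biggr].\nonumber
\end{align}
Thus blocks inside a monotone stretch may have any length and any success probability. The choice $S=\emptyset$, $\lambda=2n^{-2/3}$ gives
$$R(\hat f)-R(\ff)\le C(1+\TV(\ff))\,n^{-2/3}+Ct\log n/n\qquad\forall\ \ff\in\R^n,$$
with no condition on $f^0$.

\cite{vdG} allows an arbitrary convex constraint. In that generality our method gives the following.

\begin{theorem}\label{convex.thm}
Let $\lambda,t,B>0$, and let $\hat f_{\cal F}$ minimize $R_n+\lambda\TV$ over a convex set ${\cal F}$. With probability at least $\PP(\|\hat f_{\cal F}\|_\infty\le B)-{\rm e}^{-t}$, for all $\ff\in{\cal F}\cap[-B,B]^n$ and all admissible $q$,
$$R(\hat f_{\cal F})-R(\ff)\le3\lambda\|(D\ff)_{-S}\|_1+\frac{C\kappa_B}n\biggl[\sum_{j=1}^r\log d_j+r+t+\frac V{L^2}+\sum_{j\in\Jc}\frac{L^2}{d_j}\biggr].$$
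\end{theorem}

Theorem 2.1 of \cite{vdG}, with its free parameter $\nu=1$, requires $(D\ff)_{-S}=0$ and $L^2\gtrsim\max_jd_j$. In that case $V/L^2\lesssim r$. Its last sum has the terms $L^2\log({\rm e}d_j)/d_j$ where we have $L^2/d_j$.\footnote{The printed statement has no factor $\kappa_B$ in front of the effective sparsity. The last step of its proof, with $\mu=4\kappa_B$, does produce this factor, and we compare with that form. See also Lemma \ref{three.lem}(c) below.}

\section{Showing that the dependence on the curvature is exact}\label{exact.sec}

Let $n=rd$. For $b\in[1,\infty]$, let ${\cal S}(r,b)$ consist of the $f^0\in\R^n$ with $\|f^0\|_\infty\le b$ that are constant on each of the $r$ consecutive blocks of length $d$. Put
$$K:=\min\{\kappa_b,d^{2/3}\},\qquad\psi:=\frac rn\bigl(\log d+\sqrt K\bigr).$$

\begin{theorem}\label{exact.thm}
Let $r$ be even and $d\ge d_0$, where $d_0$ is a universal constant.

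(i) There is an $f^0\in{\cal S}(r,b)$ such that, with probability at least $c$, $Y$ is not constant and
$$\inf_{\lambda>0}\bigl\{R(\hat f)-R(f^0)\bigr\}\ge c\,\psi.$$

(ii) Let $r\le\sqrt n$ and $L=\sqrt d\,K^{-1/4}/56$. For all $f^0\in{\cal S}(r,b)$ and $t\ge1$, with probability at least $1-5{\rm e}^{-t}$, either $Y$ is constant or
$$R(\hat f)-R(f^0)\le Ct\,\psi.$$
\end{theorem}

So the product $\kappa_b\log n$ is replaced by the sum $\log n+\sqrt K$. The rate $r\log n/n$ is attainable if and only if $\kappa_b={\cal O}(\log^2n)$. The infimum in (i) is inside the probability, so the lower bound covers every data-dependent choice of $\lambda$. For $r=2$ and $b=\infty$, the signal in (i) has one jump, from a success probability of order $n^{-2/3}$ to $1/2$. No tuning then beats the rate $n^{-2/3}$.

\section{Removing the curvature by a change of scale}\label{arcsine.sec}

The obstruction in Theorem \ref{exact.thm} is that a block with variance $v$ asks for $L\asymp\sqrt{dv}$, and one value of $L$ cannot suit all blocks. We therefore put the penalty on the classical variance-stabilizing transformation
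$$h(u):=\arcsin(2\sigma(u)-1),\qquad \dot h=w:=\sqrt{\sigma(1-\sigma)}.$$
Let $\tilde f$ and $\tilde f_B$ minimize
$$R_n(f)+\lambda\TV(h(f))$$
over $\R^n$ and $[-B,B]^n$ respectively, where $h$ acts entrywise. The problem is strictly convex in $h(f)$. Indeed, the derivative of $\rho_y(u)$ with respect to $h(u)$ is
\begin{equation}\label{score.eq}
\frac{\sigma(u)-y}{w(u)}=(1-y){\rm e}^{u/2}-y{\rm e}^{-u/2},
\end{equation}
which is strictly increasing.

\begin{theorem}\label{arcsine.thm}
Let $\lambda,t>0$. Fix $\ff\in\R^n$ with $(D\ff)_{-S}=0$, and an admissible $q$.

(i) If $B\ge1$ and $\|\ff\|_\infty\le B$, then with probability at least $1-{\rm e}^{-t}$
$$R(\tilde f_B)-R(\ff)\le\frac Cn\biggl[\sum_{j=1}^r\log d_j+B\Bigl(r+t+\frac n{L^2}\Bigr)+\sum_{j\in\Jc}\frac{L^2}{d_j}\biggr].$$

(ii) Let $\lambda\ge1/n$ and $B=2\log n$, with no condition on $\|\ff\|_\infty$. With probability at least $1-{\rm e}^{-t}$, either $Y$ is constant or the same bound holds for $\tilde f$.
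\end{theorem}

Take $\lambda=1/\sqrt{nr}$ and suppose that $d_j\ge n/(r\log n)$ for $j\in\Jc$. Then (ii) reads
$$R(\tilde f)\le R(\ff)+C(r+t)\log n/n,$$
whatever the values of $\ff$ and $f^0$. By Theorem \ref{exact.thm}, no such inequality holds for $\hat f$. As in \cite{vdG}, the recommended tuning parameters depend on the oracle. We do not address their estimation.

\section{Some tools used in several proofs}\label{tools.sec}

A \emph{component} of $A\subset[1:n]$ is a maximal interval contained in $A$. For $u\in\R^n$, let $\partial(u)$ be the set of $z=(z_2,\ldots,z_n)$ with $|z_k|\le1$ and $z_k(Du)_k=|(Du)_k|$ for all $k$. We set $z_1:=z_{n+1}:=0$.

Let $\Psi$ be convex and differentiable on a neighbourhood of a convex set ${\cal C}$. By the subgradient optimality conditions, $u\in{\cal C}$ minimizes $\Psi+L\,\TV$ over ${\cal C}$ if and only if, for some $z\in\partial(u)$,
\begin{equation}\label{KKT.eq}
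\dot\Psi(u)^TG\le-Lz^TDG\quad\mbox{whenever $u-\alpha G\in{\cal C}$ for some $\alpha>0$.}
\end{equation}
For the unconstrained estimator this says
\begin{equation}\label{string.eq}
\sigma(\hat f_i)-Y_i=L(z_{i+1}-z_i),\qquad i\in[1:n].
\end{equation}
We write $[f]_B$ for $f$ with its entries clipped to $[-B,B]$.

\begin{lemma}\label{range.lem}
(a) For all $f$ we have $R([f]_B)\le R(f)+{\rm e}^{-B}$.

(b) If $L\ge1$ and $Y$ is not constant, then $\hat f=\hat f_{\log n}$ and $\tilde f=\tilde f_{2\log n}$.
\end{lemma}

{\bf Proof.} (a) If $f_i<-B$, clipping changes $\rho_{\theta_i^0}(f_i)$ by $\int_{f_i}^{-B}(\sigma(u)-\theta_i^0)du\le{\rm e}^{-B}$. The case $f_i>B$ is symmetric.

(b) By convexity it suffices to show that the constraint is inactive. Suppose $I$ is a component of the set where the constrained estimator equals $-B$. Let $k\in\{0,1,2\}$ be the number of its neighbours in $[1:n]$, and raise the estimator on $I$.

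For $\hat f_B$ with $B=\log n$, the derivative of $n$ times the criterion is $|I|\sigma(-B)-Y(I)-kL$. This is negative, because $n\sigma(-B)<1$, and either $k\ge1$ or $Y(I)\ge1$.

For $\tilde f_B$ with $B=2\log n$, the derivative on the scale $h$ is $(|I|\sigma(-B)-Y(I))/w(-B)-kL$. For $k=0$ it is negative as before. For $k\ge1$ it is at most $(n-1){\rm e}^{-B/2}-L<0$.

Both cases contradict optimality. The value $+B$ is excluded by symmetry. \eop

Clipping preserves admissibility and does not increase any $|(D\ff)_k|$. Hence, in Theorems \ref{oracle.thm} and \ref{arcsine.thm}, part (ii) follows from Lemma \ref{range.lem} and part (i) applied to $[\ff]_B$.

\begin{lemma}\label{KR.lem}
Let ${\cal G}\subset[-M,M]^n$, $Z:=\sup_{g\in{\cal G}}\epsilon^Tg$ and $\tau^2:=\sup_{g\in{\cal G}}\sum_iv_ig_i^2$. For all $x>0$,
$$\PP(Z\ge\EE Z+x)\le\exp\Bigl[-\frac{x^2}{2\tau^2+4M\EE Z+3Mx}\Bigr].$$
\end{lemma}

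{\bf Proof.} Apply Theorem 1.1 of \cite{KR} to a countable dense subset of ${\cal G}/M$. \eop

\section{Proof of Theorems \ref{oracle.thm} and \ref{convex.thm}}\label{oracle-proof.sec}

\subsection{A tilted basic inequality}

Let $\chi(x):=\max\{-1,\min\{x,1\}\}$, and let $H(x):=\int_0^x\chi$ be the Huber function. Define
$$\gamma(u,u_0):=u-u_0-\frac16\int_{u_0}^u\chi(\xi-u_0)(1-2\sigma(\xi))\,d\xi.$$
Since $|\chi|\le1$, $\chi(0)=0$ and $\dot\chi=1_{[-1,1]}$ almost everywhere,
\begin{equation}\label{gamma.eq}
\frac{\partial\gamma}{\partial u}\in\Bigl[\frac56,\frac76\Bigr],\qquad
-\frac{\partial\gamma}{\partial u_0}\in\Bigl[\frac56,\frac76\Bigr],\qquad\gamma(u_0,u_0)=0.
\end{equation}
Part (b) of the next lemma is needed only in Section \ref{arcsine-proof.sec}.

\begin{lemma}\label{tilt.lem}
Let $y,\theta\in[0,1]$ and $u,u_0\in[-B,B]$. Put $x:=u-u_0$, $g:=\gamma(u,u_0)$ and $G:=h(u)-h(u_0)$. Then
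$$\rho_\theta(u)-\rho_\theta(u_0)-(y-\theta)g+\frac{\theta(1-\theta)}6H(x)$$
is bounded above by each of
$$\mbox{(a)}\quad(\sigma(u)-y)g-\frac{x^2}{4\kappa_B},\qquad\qquad
\mbox{(b)}\quad\frac{\sigma(u)-y}{w(u)}\,G-\frac{G^2}8.$$
\end{lemma}

{\bf Proof of Lemma \ref{tilt.lem}.} We fix $u_0$ and view all quantities as functions of $u$. Let
$$\pi_y:=y(1-\sigma)+(1-y)\sigma=(y-\sigma)(1-2\sigma)+2w^2,\qquad
m_y(u):=\frac16\int_{u_0}^u\chi(\xi-u_0)\pi_y(\xi)\,d\xi.$$
We have $\pi_y\ge y(1-y)$ and $\pi_y\ge w^2$. Moreover, $m_y$ is affine in $y$ with $m_1-m_0=x-g$. Therefore
$$(y-\theta)x-m_y=(y-\theta)g-m_\theta\le(y-\theta)g-\theta(1-\theta)H(x)/6.$$
For a function $T$ with $T(u_0)=0$, put $E:=\rho_y(u_0)-\rho_y+(\sigma-y)T$. Then
$$\rho_\theta(u)-\rho_\theta(u_0)=(\sigma-y)T+\bigl[(y-\theta)x-m_y\bigr]-(E-m_y).$$
It remains to bound $E-m_y$ from below. This function vanishes at $u_0$, and
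$$\dot E=w^2T+(\sigma-y)(\dot T-1).$$

(a) Take $T=g$. Then $\dot T-1=-\chi(x)(1-2\sigma)/6$, so that
$$\dot E-\dot m_y=w^2\bigl(g-\chi(x)/3\bigr).$$
By (\ref{gamma.eq}) this has the sign of $x$ and absolute value at least $w^2|x|/2\ge|x|/(2\kappa_B)$. Integration gives $E-m_y\ge x^2/(4\kappa_B)$.

(b) Take $T=G/w$. From $\dot w=w(1-2\sigma)/2$ we get $\dot T-1=-T(1-2\sigma)/2$, and thus $\dot E=T\pi_y/2$. Since $\log w$ is $1/2$-Lipschitz,
$$|T|\ge\int_0^{|x|}{\rm e}^{-\xi/2}d\xi\ge\tfrac23|\chi(x)|.$$
So $\dot E-\dot m_y=\pi_y(T/2-\chi(x)/6)$ has the sign of $x$ and absolute value at least $\pi_y|T|/4\ge w|G|/4$. As $\dot G=w$, integration gives $E-m_y\ge G^2/8$. \eop

\subsection{A lower bound for the penalty}

For $A\subset I_j$, call a component of $A$ \emph{inner} if it contains neither endpoint of $I_j$. Let $N_j(A)$ be the number of inner components. The \emph{inner variation} of $g\in\R^n$ on $I_j$ is
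$$\IV_j(g):=\sum_\pm\int_0^\infty N_j(\{i\in I_j:\pm g_i>y\})\,dy.$$
Note that $\IV_j(\alpha g)=\alpha\,\IV_j(g)$ for $\alpha>0$.

\begin{lemma}\label{penalty.lem}
Let $\Phi:\R^2\to\R$ be nondecreasing in its first argument, and nonincreasing and $3/2$-Lipschitz in its second. Let $u,\ff\in\R^n$, $z\in\partial(u)$ and $G_i:=\Phi(u_i,\ff_i)$. If $q$ is admissible for $\ff$, then
$$z^TDG\ge2\sum_{j=1}^r\IV_j(G)-2\sum_{j\in\Jc}\min_{i\in I_j}|G_i|-3\|(D\ff)_{-S}\|_1.$$
\end{lemma}

{\bf Proof of Lemma \ref{penalty.lem}.} Let $k\notin S$ and $a:=\Phi(u_k,\ff_k)-\Phi(u_{k-1},\ff_k)$. Then $z_ka=|a|$ and $|(DG)_k-a|\le\frac32|(D\ff)_k|$. Hence
$$z_k(DG)_k\ge|(DG)_k|-3|(D\ff)_k|.$$
Next let $k=t_j$, say with $q_j=1$. If $z_k<1$, then $u_k\le u_{k-1}$ while $\ff_k\ge\ff_{k-1}$, so that $(DG)_k\le0$. Thus $z_k(DG)_k\ge q_j(DG)_k$ in all cases, and likewise when $q_j=-1$. Summing over $k$,
$$z^TDG+3\|(D\ff)_{-S}\|_1\ge\sum_{j=1}^r\Bigl[\TV(G|_{I_j})+q_{j-1}G_{t_{j-1}}-q_jG_{t_j-1}\Bigr].$$
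By the layer-cake formula, the $j$th bracket is the integral over $y>0$ of a sum over the components $I$ of the two sets $\{i\in I_j:\pm G_i>y\}$. The contribution of $I$ is
$$1\{t_{j-1}\notin I\}+1\{t_j-1\notin I\}\pm\bigl(q_{j-1}1\{t_{j-1}\in I\}-q_j1\{t_j-1\in I\}\bigr).$$
This equals $2$ if $I$ is inner, and it is nonnegative if $I$ contains exactly one endpoint. If $I=I_j$, which requires $y<\min_{I_j}|G_i|$, it is at least $-|q_{j-1}-q_j|$. \eop

\subsection{A bound for the empirical process}

\begin{theorem}\label{EP.thm}
Let $0<\eta\le1$, $M\ge1$ and $\ell_1,\ldots,\ell_r,t>0$. Define
\begin{align*}
\Omega(g)&:=\eta\sum_{i=1}^nv_iH(g_i)+\sum_{j=1}^r\ell_j\IV_j(g),\\
\Delta&:=\sum_{j=1}^r\biggl[\log d_j+M+\frac{V_j}{\ell_j^2}\Bigl(1+\frac M{1+\eta\ell_j}\Bigr)\biggr].
\end{align*}
With probability at least $1-{\rm e}^{-t}$,
$$\epsilon^Tg\le\Omega(g)+C(\Delta+Mt)/\eta\qquad\forall\ g\in[-M,M]^n.$$
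\end{theorem}

\subsection{Material for Theorem \ref{EP.thm}}

We first treat a single level on a single block.

\begin{lemma}\label{level.lem}
For $0<a\le1$, $\ell>0$ and either sign,
$$\EE\max_{A\subset I_j}\bigl[\pm\epsilon(A)-a\,v(A)-\ell N_j(A)\bigr]\le
2\min\Bigl\{d_j,\frac1a\Bigr\}+V_j\min\Bigl\{\frac1\ell,\frac{38}{a^2\ell^3}\Bigr\}.$$
\end{lemma}

{\bf Proof of Lemma \ref{level.lem}.} Relabel $I_j$ as $[1:d_j]$ and put $\xi_i:=\pm\epsilon_i-av_i$. Then $\xi_i\le1$, $\EE\xi_i=-av_i$ and $\EE\xi_i^2\le2v_i$. Apart from its inner components, $A$ consists of at most one initial and one final segment of the block.

From ${\rm e}^x\le1+x+x^2$ for $|x|\le1$ we get $\EE{\rm e}^{a\xi_i}\le1$. The maximal inequality for nonnegative supermartingales gives
$$\PP\Bigl(\max_{0\le k\le d_j}\xi([1:k])\ge x\Bigr)\le{\rm e}^{-ax},\qquad x>0.$$
This maximum is also at most $d_j$, so its mean is at most $\min\{d_j,1/a\}$. The same holds for final segments.

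For the inner components we reflect the walk in $[0,\ell]$. Let $U_0:=0$ and
$$U_i:=\min\{(U_{i-1}+\xi_i)_+,\ell\},\qquad O_i:=(U_{i-1}+\xi_i-\ell)_+.$$
Then $\xi_i\le U_i-U_{i-1}+O_i$, so $\xi(I)-\ell\le O(I)$ for every interval $I$. The inner components of any $A$ thus contribute at most $\sum_iO_i$.

For $k\in\{1,3\}$ let $\phi(x):=\int_0^x\min\{y_+/\ell,1\}^kdy$. Then $\phi(U_{i-1}+\xi_i)=\phi(U_i)+O_i$. Since $\phi\ge0=\phi(U_0)$,
$$\sum_iO_i\le\sum_i\bigl[\phi(U_{i-1}+\xi_i)-\phi(U_{i-1})\bigr].$$
For $x\in[0,\ell]$, the function $\dot\phi$ is Lipschitz on $(-\infty,x+1]$ with constant $k(x+1)^{k-1}/\ell^k$. Taylor's formula therefore yields
$$\EE\phi(x+\xi_i)-\phi(x)\le v_i\ell^{-k}\bigl[k(x+1)^{k-1}-ax^k\bigr].$$
For $k=1$ the bracket is at most $1$. For $k=3$ it is at most $6+6x^2-ax^3\le6+32/a^2\le38/a^2$. As $\xi_i$ is independent of $U_{i-1}$, the lemma follows. \eop

{\bf Proof of Theorem \ref{EP.thm}.} Let $\|g\|_\infty\le M$. With $A=\{i\in I_j:\pm g_i>y\}$ we have
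$$\epsilon^Tg-\frac{\Omega(g)}4=\sum_{j=1}^r\sum_\pm\int_0^M\Bigl[\pm\epsilon(A)-\frac{\eta\chi(y)}4v(A)-\frac{\ell_j}4N_j(A)\Bigr]dy.$$
We apply Lemma \ref{level.lem} at each level $y$. Splitting the integrals at $y=1$ gives
\begin{align*}
\int_0^M\min\Bigl\{d_j,\frac1{\eta\chi(y)}\Bigr\}dy&\le\frac{\log d_j+M}\eta,\\
\int_0^M\min\Bigl\{\frac1{\ell_j},\frac1{\eta^2\chi^2(y)\ell_j^3}\Bigr\}dy&\le\frac2{\eta\ell_j^2}\Bigl(1+\frac M{1+\eta\ell_j}\Bigr).
\end{align*}
Hence, for a universal $C_0$,
$$\EE\sup_{\|g\|_\infty\le M}\bigl[\epsilon^Tg-\Omega(g)/4\bigr]\le C_0\Delta/\eta.$$

Put $\omega:=(4C_0\Delta+30Mt)/\eta$ and ${\cal G}:=\{g:\|g\|_\infty\le M,\ \Omega(g)\le\omega\}$. In the notation of Lemma \ref{KR.lem}, $\EE Z\le\omega/2$. Also $\tau^2\le2M\omega/\eta$, because $x^2\le2MH(x)$ for $|x|\le M$. That lemma, with $x=\omega/2$, gives
$$\PP(Z\ge\omega)\le\exp[-\eta\omega/(30M)]\le{\rm e}^{-t}.$$
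Suppose that $Z\le\omega$. If $\Omega(g)\le\omega$, then $\epsilon^Tg\le\omega$. Otherwise we use the usual rescaling with $\alpha:=\omega/\Omega(g)<1$. By convexity of $H$ we have $\Omega(\alpha g)\le\alpha\Omega(g)=\omega$. So $\alpha g\in{\cal G}$, and $\epsilon^Tg\le\omega/\alpha=\Omega(g)$. \eop

\subsection{Completing the proofs}

{\bf Proof of Theorem \ref{oracle.thm}.} Only (i) remains. Let $x:=\hat f_B-\ff$, $g_i:=\gamma(\hat f_{B,i},\ff_i)$ and $\mu_j:=\min_{I_j}|x_i|\le2B$. By (\ref{gamma.eq}), $g_i$ has the sign of $x_i$ and $|g_i|\le\frac76|x_i|\le3B$. In particular $\hat f_B-\alpha g\in[-B,B]^n$ for small $\alpha>0$, so (\ref{KKT.eq}) gives
$$(\sigma(\hat f_B)-Y)^Tg\le-Lz^TDg.$$
We sum Lemma \ref{tilt.lem}(a) over $i$, with $y=Y_i$ and $\theta=\theta_i^0$, and apply Lemma \ref{penalty.lem} with $\Phi=\gamma$. This yields
\begin{align*}
n\bigl(R(\hat f_B)-R(\ff)\bigr)\le{}&\Bigl[\epsilon^Tg-\frac1{12}\sum_iv_iH(x_i)-2L\sum_j\IV_j(g)\Bigr]+3L\|(D\ff)_{-S}\|_1\\
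&+\sum_{j\in\Jc}\Bigl[\frac73L\mu_j-\frac{V_j}{12}H(\mu_j)-\frac{d_j\mu_j^2}{4\kappa_B}\Bigr].
\end{align*}
We have $H(g_i)\le(7/6)^2H(x_i)\le\frac32H(x_i)$. The first bracket is therefore bounded by Theorem \ref{EP.thm} with $\eta=1/18$, $\ell_j=2L$ and $M=3B$. The event in that theorem depends neither on $\ff$ nor on $q$.

The $j$th bracket in the last sum is at most $5BL$, and at most $6\kappa_BL^2/d_j$. If $V_j>28L$, we use $H(\mu)\ge a\mu-a^2/2$ with $a=28L/V_j<1$ to bound it by $33L^2/V_j$. So it is at most $33\Gamma_j$. \eop

{\bf Proof of Theorem \ref{convex.thm}.} Let $x:=\hat f_{\cal F}-\ff$, and suppose $\|\hat f_{\cal F}\|_\infty\le B$. Taylor's formula at $\hat f_{\cal F}$ and (\ref{KKT.eq}) give
$$n\bigl(R(\hat f_{\cal F})-R(\ff)\bigr)\le\epsilon^Tx-Lz^TDx-\|x\|_2^2/(2\kappa_B).$$
Theorem \ref{EP.thm} for $g=x/(2B)$, with $M=1$, $\eta=B/\kappa_B$ and $\ell_j=2L$, gives
$$\epsilon^Tx\le\frac{\|x\|_2^2}{16\kappa_B}+2L\sum_j\IV_j(x)+C\kappa_B\Bigl[\sum_j\log d_j+r+t+\frac V{L^2}\Bigr].$$
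Now use Lemma \ref{penalty.lem} with $\Phi(u,u_0)=u-u_0$, together with $2L\mu-d_j\mu^2/(4\kappa_B)\le4\kappa_BL^2/d_j$. \eop

\section{Proof of Theorem \ref{exact.thm}}\label{exact-proof.sec}

In this section $I_1,\ldots,I_r$ are the blocks of length $d$. Statements about $\hat f$ refer to the event that $Y$ is not constant. On this event the criterion is coercive, so $\hat f$ exists for all $\lambda>0$. We write $\hat\theta:=\sigma(\hat f)$.

\subsection{The lower bound}

Let $p<1/2$ solve $p(1-p)=1/K$. Then $p\le2/K$. Also $p<0.27$, as $K\ge\kappa_1$. Take $\theta^0=p$ on the odd blocks and $\theta^0=1/2$ on the even ones. Since $K\le\kappa_b$, we have $f^0\in{\cal S}(r,b)$. Define
$$e:=\hat\theta-\theta^0,\qquad Q_j:=\sum_{i\in I_j}\KL(\theta_i^0,\hat\theta_i),\qquad\bar Q_j:=Q_{j-1}+Q_j+Q_{j+1}\quad(j\mbox{ odd}),$$
with $Q_0:=0$. Pinsker's inequality gives $Q_j\ge2\sum_{I_j}e_i^2$. Furthermore,
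\begin{equation}\label{sumQ.eq}
n\bigl(R(\hat f)-R(f^0)\bigr)\ge\frac12\sum_{j\ {\rm odd}}\bar Q_j.
\end{equation}
We use two elementary facts.

(F1) If $I$ is an interval in an even block, then $\PP(\epsilon(I)\le-\sqrt{|I|}/4)\ge3/32$. This follows from symmetry and the Paley--Zygmund inequality for $\epsilon(I)^2$, because $\EE\epsilon(I)^2=|I|/4$ and $\EE\epsilon(I)^4\le3(|I|/4)^2$.

(F2) A weighted average of indicators of events, each of probability at least $\beta$, is at least $\beta/2$ with probability at least $\beta/2$. Indeed, it lies in $[0,1]$ and has mean at least $\beta$.

\begin{lemma}\label{three.lem}
Let $j$ be odd. Each of the following holds on an event of probability at least $3/64$.

(a) $\bar Q_j\ge c\log d$ for all $L>0$.

(b) $\bar Q_j\ge c\,d/L_0^2$ for all $L\le L_0$, given $1\le L_0\le\sqrt d/13$.

(c) $\bar Q_j\ge c\,KL_0^2/d$ for all $L\ge L_0$, given $8\sqrt{d/K}\le L_0\le d/K$.

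The events in (b) and (c) are independent.
\end{lemma}

{\bf Proof of Lemma \ref{three.lem}.} We first claim that, with $z$ from (\ref{string.eq}),
\begin{equation}\label{pin.eq}
50\bar Q_j<d\quad\Longrightarrow\quad Lz_{t_j}\ge L-50\bar Q_j\ \mbox{ and, if $j>1$, }\ Lz_{t_{j-1}}\le-L+50\bar Q_j.
\end{equation}
Call $i$ good if $|e_i|<1/10$. At most $50\bar Q_j$ indices in $I_j$ and its neighbouring blocks fail to be good. Let $i$ be the last good index of $I_j$ and $i'$ the first good index of $I_{j+1}$. Then $\hat\theta_i<0.37<0.4<\hat\theta_{i'}$. So $z_k=1$ for some $i<k\le i'$, and $|k-t_j|\le50\bar Q_j$. By (\ref{string.eq}) the increments of $Lz$ are at most $1$ in absolute value. This proves the first inequality, and the second follows in the same way.

(a) Put $m:=50\log d<d$. We may assume that $\bar Q_j\le\log d$. Let $A_k$ consist of the first $k$ indices of $I_{j+1}$. By (\ref{string.eq}) and (\ref{pin.eq}),
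$$e(A_k)-\epsilon(A_k)=L(z_{t_j+k}-z_{t_j})\le m.$$
If $k\ge64m^2$ and $\epsilon(A_k)\le-\sqrt k/4$, it follows that $|e(A_k)|\ge\sqrt k/8$. Hardy's inequality $\sum_k(e(A_k)/k)^2\le4\sum_{I_{j+1}}e_i^2$ now gives
$$Q_{j+1}\ge\frac1{128}\sum_{64m^2\le k\le d}\frac1k\,1\{\epsilon(A_k)\le-\sqrt k/4\}.$$
The right-hand side does not depend on $L$. For $d\ge d_0$ the weights $1/k$ add up to at least $\frac12\log d$. Apply (F1) and (F2).

(b) Let $k:=\lceil144L_0^2\rceil\le d$. Choose $\lfloor d/k\rfloor\ge d/(290L_0^2)$ disjoint intervals of length $k$ in $I_{j+1}$. If such an interval $I$ has $\epsilon(I)\le-\sqrt k/4$, then (\ref{string.eq}) gives
$$|e(I)|\ge\sqrt k/4-2L_0\ge\sqrt k/12\qquad\forall\ L\le L_0,$$
and hence $\sum_Ie_i^2\ge1/144$. Apply (F1) and (F2). The resulting event depends only on the data in $I_{j+1}$.

(c) By Chebyshev's inequality, $Y(I_j)\ge dp-L_0/4$ with probability at least $3/4$. This event depends only on the data in $I_j$. Suppose that it occurs, and let $L\ge L_0$. If $\bar Q_j\ge L_0/200$ we are done, since $L_0\ge KL_0^2/d$. Otherwise (\ref{pin.eq}) gives $Lz_{t_j}\ge3L_0/4$ and $z_{t_{j-1}}\le0$. By (\ref{string.eq}) we then have $\hat\theta(I_j)\ge dp+L_0/2$.

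The function $\KL(p,\cdot)$ is convex. For $p'\ge p$ it is increasing and satisfies $\KL(p,p')\ge(p'-p)^2/(2p')$. With $p':=p+L_0/(2d)\le5/(2K)$ we obtain
$$Q_j\ge d\,\KL(p,p')\ge KL_0^2/(20d).$$
\eop

{\bf Proof of Theorem \ref{exact.thm}(i).} If $\sqrt K\le\log d$ we use part (a) of the lemma. Otherwise $K^{1/4}\ge13$, provided $d_0$ is large. As $K\le d^{2/3}$, the value $L_0:=\sqrt d\,K^{-1/4}$ is then allowed in both (b) and (c), and both lower bounds equal $c\sqrt K$.

In either case there is, for each odd $j$, an event of probability at least $(3/64)^2$ on which $\bar Q_j\ge c(\log d+\sqrt K)$ for all $L>0$. Apply (F2) to these $r/2$ events and use (\ref{sumQ.eq}). Finally, $Y$ is constant with probability at most $2^{1-d}$, which is negligible for $d\ge d_0$. \eop

\subsection{The upper bound}

{\bf Proof of Theorem \ref{exact.thm}(ii).} For $d\ge d_0$ we have $L\ge d^{1/3}/56\ge2\log d\ge\log n$. Also $V/L^2\le Cr\sqrt K$.

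Suppose first that $K=\kappa_b$. Then $V_j\ge d/K\ge56L$, so $L^2/(V_j-28L)\le2KL^2/d\le\sqrt K$. The claim follows from (\ref{simple.eq}) with $\ff=f^0$.

Suppose next that $K=d^{2/3}$, and let $B:=\log K\le L$. Then ${\rm e}^{-B}\le\psi$ and $\kappa_BL^2/d\le\sqrt K$. Theorem \ref{oracle.thm}(i) with $\ff=[f^0]_B$ and Lemma \ref{range.lem}(a) show that
$$R(\hat f_B)-R(f^0)\le Ct\psi$$
with probability at least $1-{\rm e}^{-t}$.

It remains to compare $\hat f$ with $\hat f_B$. The vector $z$ in (\ref{string.eq}) lies in $\partial([\hat f]_B)$ and verifies (\ref{KKT.eq}) for $[\hat f]_B$ on the box. Hence $\hat f_B=[\hat f]_B$. The entries below $-B$ therefore contribute to $n(R(\hat f)-R(\hat f_B))$ at most
\begin{equation}\label{clip.eq}
\int_{-\infty}^{-B}\theta^0(\{i:\hat f_i<u\})\,du.
\end{equation}
For an interval $I$ we have $\EE{\rm e}^{-Y(I)}\le{\rm e}^{-\theta^0(I)/2}$, and thus $\PP(\theta^0(I)\ge2Y(I)+2x)\le{\rm e}^{-x}$. We take $x=t$ for $I=[1:n]$ and $x=t+2\log n$ for all other intervals. Recall that $Y([1:n])\ge1$ and $L\ge\log n$. With probability at least $1-2{\rm e}^{-t}$ we thus have, for all intervals $I$,
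$$\theta^0(I)\le6t\bigl(Y(I)+L\,1\{I\ne[1:n]\}\bigr).$$
If $I$ is a component of $\{\hat f<u\}$, then (\ref{string.eq}) bounds the right-hand side by $6t\,\hat\theta(I)\le6t|I|{\rm e}^u$. So (\ref{clip.eq}) is at most $6tn{\rm e}^{-B}\le6tn\psi$. The entries above $B$ are handled by exchanging zeros and ones. \eop

\section{Proof of Theorem \ref{arcsine.thm}}\label{arcsine-proof.sec}

Only (i) remains. We abbreviate $\tilde f_B$ to $\tilde f$, and write $u_j$ for the value of $\ff$ on $I_j$.

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{calibrate.lem}
It suffices to prove (i) for oracles that satisfy $V_j\le d_jw^2(u_j)$ for all $j$.
\end{lemma}

{\bf Proof.} Let $\ff^*$ minimize $R$ over the vectors in $[-B,B]^n$ that are constant on the blocks and for which $q$ is admissible. Then $\ff^*$ is not random, and $R(\ff^*)\le R(\ff)$. Replace $S$ by the set of jumps of $\ff^*$, keeping the signs. This merges blocks, so neither $r$ nor $\sum_j\log(2d_j)$ increases. A merged block with different values of $q$ at its two ends contains an original block with that property. So $\sum_{\Jc}1/d_j$ does not increase either. The bound for $\ff^*$ therefore implies the bound for $\ff$.

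Consider a merged block $I$, with value $u$, and let $\bar\theta:=\theta^0(I)/|I|$. Small changes of $u$ within $[-B,B]$ are feasible. Hence $\bar\theta=\sigma(u)$ if $|u|<B$, while $\bar\theta\le\sigma(u)$ if $u=-B$ and $\bar\theta\ge\sigma(u)$ if $u=B$. In each case, concavity gives $v(I)\le|I|\bar\theta(1-\bar\theta)\le|I|w^2(u)$. \eop

Let $G_i:=h(\tilde f_i)-h(\ff_i)$ and $g_i:=\gamma(\tilde f_i,\ff_i)$. The penalty controls the inner variation of $G$, whereas the noise is paired with $g$. The next lemma links the two.

\begin{lemma}\label{transfer.lem}
For all $j$,
$$2L\,\IV_j(G)+\frac1{16}\sum_{i\in I_j}G_i^2\ge\frac{Lw(u_j)}5\,\IV_j(g).$$
\end{lemma}

{\bf Proof.} Let $A_u:=\{i\in I_j:\tilde f_i>u\}$ for $u>u_j$, and $A_u:=\{i\in I_j:\tilde f_i<u\}$ for $u<u_j$. After a change of variables the left-hand side equals
$$\int\Bigl[2LN_j(A_u)+\frac18|h(u)-h(u_j)|\,|A_u|\Bigr]w(u)\,du.$$
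By (\ref{gamma.eq}), $\IV_j(g)\le\frac76\int N_j(A_u)\,du$. It is thus enough to bound the integrand from below by $Lw(u_j)N_j(A_u)/4$. This is clear if $w(u)\ge w(u_j)$.

Let $w(u)<w(u_j)$, and by symmetry let $u<u_j$. Then $u<0$. On an inner component $I$ of $A_u$, the values of $\tilde f$ are below $B$ and below those at both neighbours. Raising $h(\tilde f)$ on $I$ is feasible and cannot decrease the criterion. By (\ref{score.eq}) this means that
$$2L\le\sum_{i\in I}\frac{\sigma(\tilde f_i)-Y_i}{w(\tilde f_i)}\le|I|{\rm e}^{u/2}\le2|I|w(u).$$
So $|A_u|w(u)\ge LN_j(A_u)$, and the integrand is at least
$$LN_j(A_u)\bigl(2w(u)+|h(u)-h(u_j)|/8\bigr).$$
Finally, $|\dot w|\le\dot h/2$ gives $w(u_j)\le w(u)+|h(u)-h(u_j)|/2$. \eop

\subsection{Completing the proof}

We apply (\ref{KKT.eq}) in the variable $h(f)$. Since $h$ is strictly increasing, $\partial(h(\tilde f))=\partial(\tilde f)$. So for some $z\in\partial(\tilde f)$,
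$$\sum_i\frac{\sigma(\tilde f_i)-Y_i}{w(\tilde f_i)}\,G_i\le-Lz^TDG.$$
We sum Lemma \ref{tilt.lem}(b) over $i$ and apply Lemma \ref{penalty.lem} with $\Phi(u,u_0)=h(u)-h(u_0)$. Half of the term $\sum_iG_i^2/8$ is then spent in Lemma \ref{transfer.lem}. With $\ell_j:=Lw(u_j)/5$ and $\mu_j:=\min_{I_j}|G_i|$, and using $H(g_i)\le\frac32H(\tilde f_i-\ff_i)$, we get
\begin{align*}
n\bigl(R(\tilde f)-R(\ff)\bigr)\le{}&\Bigl[\epsilon^Tg-\frac19\sum_iv_iH(g_i)-\sum_j\ell_j\IV_j(g)\Bigr]\\
&+\sum_{j\in\Jc}\Bigl[2L\mu_j-\frac{d_j\mu_j^2}{16}\Bigr].
\end{align*}
The $j$th term of the last sum is at most $16L^2/d_j$. By Lemma \ref{calibrate.lem} we may assume that $V_j/\ell_j^2\le25d_j/L^2$. Theorem \ref{EP.thm}, with $\eta=1/9$ and $M=3B$, then bounds the first bracket by
$$C\Bigl[\sum_j\log d_j+B\bigl(r+t+n/L^2\bigr)\Bigr]$$
with probability at least $1-{\rm e}^{-t}$. \eop

\end{document}
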